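\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}

\title{Log canonical models of elliptic surfaces from one linear equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ascher and Bejleri's classification of the relative log canonical models of an elliptic surface with a section and a weighted fiber. Subtracting a multiple of the fiber from the log canonical divisor exhibits its Zariski decomposition for every weight at once, and the model can be read off. The proof does not use the minimal model program or the abundance theorem.
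\end{abstract}

\maketitle

\section{Introduction}

A fibered surface has many birational models, and a boundary divisor singles out one of them, the relative log canonical model. For an elliptic fibration there are two familiar candidates: the Weierstrass model, and the twisted model that La Nave used for stable reduction \cite{ln}. Ascher and Bejleri \cite{ab17} showed that both are log canonical models, and that one passes between them by varying the weight of the special fiber.

The purpose of this paper is to give a simpler proof of their theorem. The fiber types and the terminology are recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{ab17}}]\label{main}
Let $X\to C$ be an elliptic surface over the spectrum of a DVR, with section $S$ and reduced special fiber $F$. For rational $0\le a\le 1$, let $Y_a$ be the relative log canonical model of $(X,S+aF)$.
\begin{enumerate}
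\item If $F$ has type $\mathrm I_n$ or $\mathrm N_0$, then $Y_a$ is the Weierstrass model for every $a$.
\item If $F$ has one of the types in the table below, then
\begin{enumerate}[label=(\roman*)]
\item for $0\le a\le a_0$, $Y_a$ is the Weierstrass model;
\item for $a=1$, $Y_a$ has a twisted fiber $mE$;
\item for $a_0<a<1$, $Y_a$ is independent of $a$ and has an intermediate fiber $A+mE$. Contracting $E$ gives the Weierstrass model, and contracting $A$ gives $Y_1$.
\end{enumerate}
\end{enumerate}
\[
\begin{array}{c|cccc|cccc}
F&\mathrm I_n^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*&\mathrm N_1&\mathrm{IV}&\mathrm{III}&\mathrm{II}\\ \hline
m&2&3&4&6&2&3&4&6\\
a_0&0&0&0&0&1/2&2/3&3/4&5/6
\end{array}
\]
\end{theorem}

One more fiber type, $\mathrm N_2$, occurs in \cite{ab17}. It never becomes non-reduced, so it has to be left out of part (2). Its model is computed separately in \cite[Proposition 5.6]{ab17}, and here in Proposition \ref{n2}.

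The proof in \cite[Sections 4 and 5]{ab17} runs the log minimal model program type by type. After each extremal contraction it recomputes intersection numbers on a singular surface, and it ends with the abundance theorem. We stay on the log resolution $Z$, and replace all of these runs by one relation,
\[
K_Z+\Delta_a\ \sim_\Q\ (1-\lambda)S+\lambda P+N,
\qquad \lambda=\max\Big\{0,\ \frac{a-a_0}{1-a_0}\Big\}.
\]
Here $S$ defines the Weierstrass model, $P$ is an explicit divisor that defines the twisted model, and $N$ is effective and contributes no sections. The three cases of part (2) are $\lambda=0$, $\lambda=1$ and $0<\lambda<1$. To obtain the relation we only subtract a multiple of the special fiber. Like \cite{ab17}, we start from Kodaira's list of fibers and his canonical bundle formula.

The closest later work is \cite{ab19}, where twisted models are obtained from twisted stable maps, together with \cite{ab21} and \cite{inc}, which study more general intermediate fibers. These papers build on the classification in \cite{ab17}.

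Our tools are classical. The relation above is a Zariski decomposition \cite{zar}, and such decompositions of log canonical divisors along rational chains are familiar from the theory of open surfaces \cite{fuj}. Comparing log discrepancies with fiber multiplicities is the usual way to compute a log canonical threshold, and the link between $a_0$ and these thresholds is noted in \cite[Remark 4.8]{ab17}. The same comparison underlies the weight functions of \cite{mn,bn}, and it is used in \cite[Section 7.1]{bie} to write down a Zariski decomposition on a blown-up elliptic surface. Lemma \ref{semiample} adapts the arguments for the criteria of Castelnuovo, Nakai--Moishezon and Artin; see \cite[V.5.7 and V.1.10]{har} and \cite{art}.

Throughout, $\Bbbk$ is algebraically closed of characteristic $0$, and $C=\Spec R$ for a DVR $R\supset\Bbbk$ with residue field $\Bbbk$ and uniformizer $t$.

\section{Section rings in dimension two}\label{sec:rings}

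A \emph{surface} is an integral scheme $Z$, flat and projective of relative dimension one over $C$. Its special fiber $Z_0=\operatorname{div}(t)$ is a principal divisor. For a $\Q$-Cartier divisor $L$ put $\calR(L)=\bigoplus_n H^0(Z,nL)$, with $n$ running over the multiples of a sufficiently divisible integer.

Let $M$ be a semiample divisor of positive degree on the generic fiber. Stein factorization gives a morphism $\pi:Z\to Y=\Proj\calR(M)$ with $\pi_*\calO_Z=\calO_Y$ and $M\sim_\Q\pi^*H$ for an ample $H$. It contracts the components $\Gamma$ of $Z_0$ with $M.\Gamma=0$ and is an isomorphism elsewhere. Any morphism contracting these curves factors through $\pi$. If $Z$ is regular along the contracted curves, then $Y$ is normal at their images, so $Y$ is $S_2$ if $Z$ is.

\begin{lemma}\label{fixed}
Let $\pi:Z\to Y$ be a morphism of surfaces which is an isomorphism outside finitely many closed points of $Y$, and suppose that $Y$ is $S_2$. Let $H$ and $N$ be $\Q$-Cartier divisors on $Y$ and $Z$ respectively, with $N$ effective and $\pi$-exceptional. Then $\calR(\pi^*H+N)=\calR(H)$. In particular, if $H$ is ample then $\Proj\calR(\pi^*H+N)=Y$.
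\end{lemma}

\begin{proof}
A section of $nH$ pulls back to a section of $n(\pi^*H+N)$ because $N\ge0$. Conversely, a section of $n(\pi^*H+N)$ gives a section of $nH$ away from finitely many points, and this extends because $Y$ is $S_2$.
\end{proof}

\section{Preliminaries on elliptic fibrations}\label{sec:prelim}

\subsection{Fiber types and models}
The elliptic surfaces of Theorem \ref{main} are of two kinds.

If the generic fiber is smooth, $X$ is the relatively minimal regular model, and $F$ is one of Kodaira's fibers \cite[I.4]{mir}. Contracting the components that miss $S$ gives the Weierstrass model $W$.

If the generic fiber is nodal, so that $j=\infty$, then $X=W$ is a Weierstrass surface. Moving the double root of the cubic to $0$ puts its equation in the form
\[
y^2=x^2(x-\varepsilon t^k),\qquad \varepsilon\in R^\times .
\]
The normalization is $\PP^1_R$ with coordinate $w=y/x$, and the conductor is the curve $w^2+\varepsilon t^k=0$. Thus $X$ is semi-log canonical (slc) exactly when $k\le2$. As in \cite[Definition 5.3]{ab17}, the fiber types with $j=\infty$ are these three, denoted $\mathrm N_0$, $\mathrm N_1$, $\mathrm N_2$.

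In both cases $W$ is a cubic in $\PP^2_R$, hence $S_2$, and $S$ is an ample Cartier divisor on $W$. Moreover $K_X\sim0$, by the canonical bundle formula \cite[III.1.1]{mir} in the first case and by adjunction in the second.

Let $q:Z\to X$ be the minimal (semi-)log resolution of $(X,S+F)$, described below, and let $\widetilde F$ be the strict transform of $F$. Write $A$ for the component of $Z_0$ that meets $S$. The morphism $p:Z\to W$ contracts all the other components, and $p^*S=S$.

\begin{definition}[{\cite[Remark 4.4 and Definition 4.9]{ab17}}]\label{model}
The \textbf{relative log canonical model} of $(X,S+aF)$ is
\[
Y_a=\Proj\calR(K_Z+\Delta_a),\qquad \Delta_a=S+a\widetilde F+\Exc(q).
\]
Its special fiber is \textbf{twisted} if it has a single component, which is non-reduced. It is \textbf{intermediate} if its support is a nodal curve with two components, one reduced in the fiber and one not, and the section passes through a smooth point of the reduced one.
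\end{definition}

When $(X,S+aF)$ is itself slc, Lemma \ref{fixed} shows that $Y_a=\Proj\calR(K_X+S+aF)$. For types $\mathrm I_n$ and $\mathrm N_0$ the divisor $S+F$ has normal crossings, and we take $Z=X$. The eight types in the table fall into two families.

\subsection{The starred types}
For $\mathrm I_n^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$ we again have $Z=X$. We need only the following from Kodaira's list. The fiber $Z_0=\sum m_\Gamma\Gamma$ is a normal crossings tree of $(-2)$-curves, its largest multiplicity is $m$, and it contains a chain
\[
A=A_1,\ A_2,\ \dots,\ A_{m-1},\ A_m=E
\]
in which $A_i$ has multiplicity $i$. For $i<m$, the curve $A_i$ meets no fiber components except its neighbors in the chain.

\subsection{The unstarred types}
These are $\mathrm N_1$, $\mathrm{IV}$, $\mathrm{III}$ and $\mathrm{II}$. For them $a_0=1-1/m$.

\begin{lemma}\label{resolution}
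For an unstarred type, $Z_0$ is supported on a nodal tree of smooth rational curves. Write $\widetilde F=A+F'$. There are a $q$-exceptional curve $E$ and an effective $q$-exceptional divisor $G$ not containing $E$ such that
\[
Z_0=A+F'+G+mE,\qquad K_Z+\Exc(q)\sim G+(m-1)E.
\]
The only other component that $A$ meets is $E$, and $A.E=1$. The surface $Z$ is $S_2$, and it is regular along every component other than $E$.
\end{lemma}

\begin{proof}
We list the exceptional curves, with $E$ last. The two formulas follow from this list.
\[
\begin{array}{l|c|c|c|c}
&\mathrm N_1&\mathrm{IV}&\mathrm{III}&\mathrm{II}\\ \hline
\text{multiplicities in }Z_0&1,2&3&2,4&2,3,6\\
\text{coefficients in }K_Z-q^*K_X&0,0&1&1,2&1,2,4
\end{array}
\]
The last three columns are the usual resolutions of an ordinary triple point, a tacnode and a cusp on a regular surface, by one, two and three blowups. In each of them, every other component meets only $E$, once and transversally.

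For $\mathrm N_1$, absorb $\varepsilon$ into $t$ and blow up the origin of $y^2=x^2(x-t)$. The exceptional curve $E$ is a line, covered by the charts
\[
v^2=x(1-\tau)\quad(y=xv,\ t=x\tau),\qquad\qquad
z^2=tu^2(u-1)\quad(x=tu,\ y=tz).
\]
In the first chart, $v$ and $\tau$ are coordinates where $\tau\ne1$, and $t=\tau v^2/(1-\tau)$. So the fiber is $A+2E$, with $A$ and $E$ transversal. At $\tau=1$ the curve $E$ passes through an ordinary double point. Blowing it up gives $Z$ and a rational curve $G$ of multiplicity one, transversal to $E$. The second chart adds only one point of $E$, the pinch point $u=0$; on the normalization, $E$ is transversal to the conductor there. Both centers are double points of hypersurfaces, so $Z$ is locally a hypersurface and $K_Z=q^*K_X$.
\end{proof}

\section{Relative log canonical models I: the classification}

Until the proof of Theorem \ref{main}, the fiber is starred or unstarred. Put
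\[
P=S+\sum_{i=1}^{m-1}\Big(1-\frac im\Big)A_i\quad\text{(starred)},\qquad\qquad
P=S+\frac1m A\quad\text{(unstarred)}.
\]
Then
\begin{equation}\label{degrees}
P.E=1/m,\qquad P.\Gamma=0\ \text{ for every other component $\Gamma$ of $Z_0$}.
\end{equation}
In the starred case this holds because $A_i^2=-2$ and the coefficients of $P$ along $S,A_1,\dots,A_m$ form an arithmetic progression. In the unstarred case it holds because $Z_0.A=0$ gives $A^2=-m$.

\begin{prop}\label{key}
Let $\lambda=\max\{0,(a-a_0)/(1-a_0)\}$. Then
\[
K_Z+\Delta_a\sim_\Q(1-\lambda)S+\lambda P+N,
\]
where $N\ge0$ is supported on $Z_0$, does not contain $A$, and does not contain $E$ if $a>a_0$.
\end{prop}

\begin{proof}
In the starred case $\lambda=a$ and $K_Z\sim0$. Subtracting $\frac amZ_0$ gives
\[
K_Z+\Delta_a\sim_\Q S+a\sum_\Gamma\Big(1-\frac{m_\Gamma}{m}\Big)\Gamma .
\]
All coefficients are nonnegative, and that of $E$ is zero. The terms in $S,A_1,\dots,A_{m-1}$ add up to $(1-a)S+aP$. Let $N$ be the rest.

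In the unstarred case put $c=\min\{a,a_0\}$, so that $a-c=\lambda/m$. Using Lemma \ref{resolution} and $m-1=ma_0$, and subtracting $cZ_0$, we get
\[
K_Z+\Delta_a\sim_\Q S+(a-c)A+\big[(a-c)F'+(1-c)G+m(a_0-c)E\big].
\]
The first two terms add up to $(1-\lambda)S+\lambda P$. Let $N$ be the bracket.
\end{proof}

\begin{lemma}\label{semiample}
The divisor $P$ is semiample.
\end{lemma}

\begin{proof}
The divisor $D=mP$ is Cartier, since $Z$ is regular along it. We build it up in $m$ steps. Put $D_m=D$, and for $0\le j<m$ put
\[
D_j=jS+\sum_{1\le i<j}(j-i)A_i\quad\text{(starred)},\qquad\qquad D_j=jS\quad\text{(unstarred)}.
\]
Each $B_j=D_j-D_{j-1}$ is a reduced chain, made of $S\cong\Spec R$ followed by zero or more copies of $\PP^1$. Hence $H^1(\calO_{B_j})=0$. By the computation that gave \eqref{degrees}, both $D$ and $D_j$ have degree zero on each of these copies of $\PP^1$, so both are trivial on $B_j$. Thus for $n\ge0$ and $1\le j\le m$ we have exact sequences
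\[
0\to\calO_Z(nD+D_{j-1})\to\calO_Z(nD+D_j)\to\calO_{B_j}\to0 .
\]
They give an infinite chain of surjections
\[
H^1(\calO_Z)\to H^1(D_1)\to\dots\to H^1(D)\to H^1(D+D_1)\to\cdots .
\]
As $H^1(\calO_Z)$ is a noetherian $R$-module, these maps are eventually injective. Taking $j=m$, we find that $H^0(Z,nD)\to H^0(\calO_{B_m})$ is onto for $n\gg0$. A lift of $1$ vanishes nowhere on $B_m=\Supp D$, so $nD$ has no base points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For types $\mathrm I_n$ and $\mathrm N_0$, the divisor $F=Z_0$ is principal. So $K_Z+\Delta_a\sim_\Q p^*S$, and $Y_a=W$ by Lemma \ref{fixed}. This proves (1).

For (2), apply Proposition \ref{key}. If $a\le a_0$, then $K_Z+\Delta_a\sim_\Q p^*S+N$ with $N$ effective and $p$-exceptional. Again $Y_a=W$ by Lemma \ref{fixed}.

Let $a>a_0$. The divisor $M=(1-\lambda)S+\lambda P$ is semiample by Lemma \ref{semiample}, since $S=p^*S$ is semiample too. It has degree one on the generic fiber, and by \eqref{degrees}
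\[
M.A=1-\lambda,\qquad M.E=\lambda/m>0,\qquad M.\Gamma=0\ \text{ for }\Gamma\ne A,E.
\]
Let $\pi:Z\to Y$ be the morphism that it defines. Since $E$ is not contracted, $Z$ is regular along the contracted curves and $Y$ is $S_2$. Since $N$ contains neither $A$ nor $E$, it is $\pi$-exceptional. So $Y_a=Y$ by Lemma \ref{fixed}.

If $a=1$, then $\lambda=1$ and only $E$ survives. The fiber $mE$ is twisted, because $m\ge2$.

If $a_0<a<1$, then exactly $A$ and $E$ survive. So $Y$ does not depend on $a$, its fiber is $A+mE$, and $\pi$ is an isomorphism near $S$. The morphisms $Z\to W$ and $Z\to Y_1$ factor through $Y$, where they contract $E$ and $A$ respectively.

It remains to see that the curve $A+E\subset Y$ is nodal. This is in question only at the images of the contracted curves. Proposition \ref{key} for the weight $1$ gives $K_Z+\Delta_1-N'\sim_\Q P$, with $N'$ effective and $\pi$-exceptional. The divisor $P$ is pulled back from $Y_1$, hence from $Y$. Therefore $K_Y+S+A+E$ is $\Q$-Cartier, with pullback $K_Z+\Delta_1-N'$. As $\Delta_1$ is reduced with normal crossings, $(Y,S+A+E)$ is log canonical at the points in question. Finally, the reduced boundary of a log canonical pair on a normal surface has at worst nodes \cite[Theorem 2.31]{kol}.
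\end{proof}

\begin{remark}
The value $a_0=0$ for the starred types depends on giving weight $a$ to every component of $F$. In \cite{ab21} one starts from the Weierstrass pair, so every component other than $A$ has weight $1$. The same proof applies. For the unstarred types the change only adds a multiple of $F'$ to $N$. For the starred types, subtracting $cZ_0$ with $c=\min\{a,1/m\}$ gives
\[
S+(a-c)A+\sum_{\Gamma\ne A}(1-cm_\Gamma)\Gamma .
\]
This has the form in Proposition \ref{key} with $a_0=1/m$, so the theorem holds with that threshold.
\end{remark}

\section{Relative log canonical models II: the fiber $\mathrm N_2$}

Let $X$ be the surface $y^2=x^2(x-\varepsilon t^2)$. The substitution $x=t^2x'$, $y=t^3y'$ identifies its generic fiber with that of the surface $T:\ y'^2=x'^2(x'-\varepsilon)$, which has type $\mathrm N_0$. Let $Z$ be the blowup of $T$ at the regular point $S\cap T_0$. Call the exceptional curve $A$, and the strict transform of the special fiber $E$.

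Near that point, $\xi=x'/y'$ is an equation for $S$, and the map $T\dashrightarrow X$ is $[t^2\xi:t^3:u\xi^3]$ for a unit $u$. Blowing up $(\xi,t)$ makes the base ideal principal. So we get a morphism $q:Z\to X$, which contracts $E$ and maps $A$ birationally onto $F$. This is the semi-log resolution of $X$.

Definition \ref{model} gives $E$ the weight $b=1$, while \cite[Proposition 5.6]{ab17} gives it the weight $b=a$. We treat both.

\begin{prop}\label{n2}
If $b=a$, the relative log canonical model of $(Z,S+aA+bE)$ is $T$ for every $a$. If $b=1$, it is $X$ for $a=0$, it is $Z$ for $0<a<1$, and it is $T$ for $a=1$.
\end{prop}

\begin{proof}
We have $K_Z\sim A$ and $A+E=Z_0\sim0$. Hence, with $\lambda=1+a-b$,
\[
K_Z+S+aA+bE\sim_\Q(1-\lambda)S+\lambda(S+A).
\]
The divisors $S$ and $S+A$ are the pullbacks of the sections of $X$ and $T$, which are ample. So Lemma \ref{fixed} settles the cases $\lambda=0$ and $\lambda=1$. For $0<\lambda<1$ the divisor has degree $1-\lambda$ on $A$ and $\lambda$ on $E$, so it is ample.
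\end{proof}

\begin{thebibliography}{MN15}

\bibitem[AB17]{ab17} K. Ascher and D. Bejleri, \emph{Log canonical models of elliptic surfaces}, Adv. Math. \textbf{320} (2017), 210--243. Numbering as in arXiv:1610.08033.

\bibitem[AB19]{ab19} K. Ascher and D. Bejleri, \emph{Moduli of fibered surface pairs from twisted stable maps}, Math. Ann. \textbf{374} (2019); arXiv:1612.00792.

\bibitem[AB21]{ab21} K. Ascher and D. Bejleri, \emph{Moduli of weighted stable elliptic surfaces and invariance of log plurigenera}, with an appendix by G. Inchiostro, Proc. Lond. Math. Soc. \textbf{122} (2021), 617--677.

\bibitem[Art62]{art} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Bie26]{bie} P. Bie, \emph{Sharp volume bounds in Picard rank one and polynomial bounds for log Calabi--Yau surfaces}, arXiv:2609.23763.

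\bibitem[BN16]{bn} M. Baker and J. Nicaise, \emph{Weight functions on Berkovich curves}, Algebra Number Theory \textbf{10} (2016); arXiv:1506.01263.

\bibitem[Fuj82]{fuj} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 503--566.

\bibitem[Har77]{har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Inc20]{inc} G. Inchiostro, \emph{Moduli of Weierstrass fibrations with marked section}, Adv. Math. \textbf{375} (2020); arXiv:1808.03539.

\bibitem[Kol13]{kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[LN02]{ln} G. La Nave, \emph{Explicit stable models of elliptic surfaces with sections}, arXiv:math/0205035.

\bibitem[Mir89]{mir} R. Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

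\bibitem[MN15]{mn} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015); arXiv:1212.6328.

\bibitem[Zar62]{zar} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
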